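\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\la}{\lambda}
\newcommand{\Mb}{\overline{M}}
\begin{document}

\begin{center}
{\Large\bf Growth of generic vertex operator algebras: arbitrary primary gap}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For every $s\geq 3$ we construct a family of simple vertex operator algebras $V$, depending rationally on the central charge, whose first primary vector outside the Virasoro subalgebra has weight $s$ and for which $\log\dim V_n=O(n^{5/2})$. The families previously known for $s>8$ grow at least doubly exponentially.
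\end{abstract}

\section{Introduction}

The \emph{primary gap} of a vertex operator algebra is the least weight in which it is larger than its Virasoro subalgebra. The algebra $W_3$ has gap $3$ \cite{Z}, and the principal $W$-algebra of $E_8$ has gap $8$. Both are \emph{generic}: they belong to families in which the central charge $c$ varies. The singlet algebras \cite{A} have arbitrarily large gaps, but each occurs at a single value of $c$. In the reductive classical limit studied by Bowcock and Watts \cite{BW}, the gap is at most $8$. Antunes, Gon\c{c}alves and Lage conjectured that this bound holds for every generic bosonic algebra with a finite gap (see \cite[Section 1]{YH}).

Yu and Hao \cite{YH} recently disproved the conjecture by constructing a generic simple algebra of gap $s$ for every $s\geq 9$. Their algebras are very large: $\log\dim V_n$ grows at least exponentially in $n$ \cite[Section 8.2]{YH}. They leave open whether the bound $8$ holds for algebras whose character has a positive radius of convergence, that is, when $\log\dim V_n=O(n)$.

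In this paper we remove one of the two exponentials. For every $s\geq3$ we construct a generic simple vertex operator algebra of gap $s$ such that
$$\dim V_n\leq 2^n\exp(640\,n^{5/2})$$
for all $n$. The constants do not depend on $s$, and the family is regular at every $c\notin(-\infty,1]$. This falls short of answering the question of Yu and Hao, since our bound does not give a positive radius of convergence. That question, and the corresponding one for strongly finitely generated algebras, remain open.

We build the algebra from its correlation functions, an approach that goes back to Gaberdiel and Goddard \cite{GG} and Roitman \cite{R}. For the values of $c$ considered here, the Virasoro modules that occur are irreducible, so a correlation function splits into primary channels whenever the sphere degenerates. We take from \cite{YH} this calculus of channels, the idea of prescribing finitely many channels and extending by a vanishing theorem on $\Mb_{0,n}$, and the device of adjoining dual states.

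The new point is the order in which the functions are constructed. In \cite{YH} each primary has a fixed cost, exponential in its weight, and the number of prescribed channels is logarithmic in the number of insertions. We let the costs vary during the induction. This allows us to prescribe a number of channels that is linear in the number of insertions.

The proof has three parts. The first is a vanishing theorem adapted to the varying costs. In the second we construct the correlation functions one at a time. Each new function is constrained by earlier functions with fewer points and also by earlier functions with more points, and we show that these constraints are consistent. In the third we estimate the number of primaries that the construction creates.

Section 2 contains the definitions and the results that we use from \cite{YH}. The costs and the vanishing theorem are in Section 3. Section 4 shows how to add one correlation function, and Section 5 constructs all of them. In Section 6 we obtain the vertex operator algebra and bound its growth.

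\section{Preliminaries}

Let $R$ be the ring of complex rational functions of $c$ whose poles lie in $(-\infty,1]$. It is a localization of $\C[c]$, hence a principal ideal domain. Tensor products and duals are taken over $R$.

For an integer $p\geq1$ let $M(p)$ be the Virasoro Verma module over $R$ of lowest weight $p$. Let $M(0)$ be the vacuum module. The contravariant forms on these modules are invertible over $R$. Indeed, the Kac determinant \cite{KR} of $M(p)$ vanishes only if $c=13-6(\tau+\tau^{-1})$, where
$$(a^2-1)\tau+(b^2-1)\tau^{-1}=4p+2ab-2$$
for some integers $a,b\geq 1$. This forces $\tau>0$, so $c\leq1$. The vacuum module is reducible only at the minimal model values of $c$, which are less than $1$.

\begin{definition}{\rm
A \emph{generic simple vertex operator algebra} is a vertex operator algebra over $R$ of central charge $c$, with free weight spaces of finite rank, whose specialization at each $c\in\C\setminus(-\infty,1]$ is simple and of CFT type.}
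\end{definition}

A \emph{list} is a finite family $\la=(p_i)_{i\in I}$ of integers $p_i\geq2$. Its \emph{length} is $|I|$. We write $(A,B)$ for the concatenation of two lists, and we omit any entry equal to $0$. A \emph{cut} of $\la$ is a decomposition $\la=(A,B)$ in which both parts have length at least two.

Consider a rational function $f$ of the variables $z_i$, regular off the diagonals and M\"obius covariant of weight $p_i$ in $z_i$. Its expansion at a cut is
$$f_t=t^{\sum_{i\in A}p_i}\prod_{j\in B}(-y_j^{-2})^{p_j}\;f\big((tx_i)_{i\in A},(1/y_j)_{j\in B}\big).$$
For $|I|\geq4$, the function $f$ is a section of $\cL=\bigotimes_i\psi_i^{p_i}$ on $\Mb_{0,I}$ if and only if no $f_t$ contains a negative power of $t$. Here $\psi_i$ is the cotangent line at the $i$-th point.

We define $\cO(\la)$ by induction on the length. It consists of those $f$, with coefficients in $R$, such that at every cut
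$$f_t=f_0+O(t^2),\qquad f_0\in\cO(A)\otimes\cO(B).$$
This is a free $R$-module of finite rank. We have $\cO(\emptyset)=R$ and $\cO(p)=0$. The module $\cO(p,q)$ vanishes for $p\neq q$, and $\cO(p,p)$ is spanned by $u_p=(-1)^p(z_1-z_2)^{-2p}$.

For $h\in\cO(A,p)\otimes\cO(p,B)$, let $S_p(h)=t^ph+O(t^{p+1})$ be the Virasoro block. It is obtained by inserting descendants from $M(p)$ at the two entries $p$, by means of the Ward identities, and contracting them with the inverse of the contravariant form. Let $D_A\subset\Mb_{0,I}$ be the boundary divisor of the cut $(A,B)$.

The following facts are proved in \cite{YH}: see the end of Section 2 there, and Section 3, in particular (3.9) and Proposition 3.2. They use only the invertibility of the contravariant forms. The assumption $s\geq9$ of that paper plays no role in them.

\begin{proposition}\label{channels}
For each cut $\la=(A,B)$ there are linear maps
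$$\Pi^A_p=\Pi_p^B:\cO(\la)\to\cO(A,p)\otimes\cO(p,B),\qquad p=0,2,3,\dots,$$
compatible with relabelling, which have the following properties.

(1) $f_t=\sum_pS_p(\Pi^A_pf)$, and this expansion determines the tensors $\Pi^A_pf$ uniquely.

(2) If $\la=(X,Y,Z)$, where $X$ and $Z$ have length at least two and $Y\neq\emptyset$, then
$$\Pi^Z_{p'}\Pi^X_p=\Pi^X_p\Pi^Z_{p'}$$
as maps to $\cO(X,p)\otimes\cO(p,Y,p')\otimes\cO(p',Z)$.

(3) Suppose that for each cut we are given an integer $H_A\geq2$ and tensors $g^A_p\in\cO(A,p)\otimes\cO(p,B)$ for $p<H_A$. Assume that they are \emph{compatible}, meaning that
$$\Pi^Z_{p'}g^X_p=\Pi^X_pg^Z_{p'}\qquad(p<H_X,\ p'<H_Z)$$
for every decomposition as in (2). Then the series $\sum_{p<H_A}S_p(g^A_p)$ modulo $t^{H_A}$ glue to a section of $\cL$ on the scheme $\sum_AH_AD_A$.
\end{proposition}

We put $\Pi_1^A=0$. When $B$ is a single entry $q$, we put $\Pi^A_pf=\delta_{p,q}\,f\otimes u_p$, and (1) remains true. This convention is used in (2) and (3) when a vacuum entry has been omitted.

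\section{Costs and a vanishing theorem}

From now on we fix $s\geq3$, and all entries of lists are at least $s$. In this section we attach costs to lists and determine how many channels can be prescribed at each cut.

Put $r_p=p-2$. For $p\geq s$ and a real number $M\geq4r_p$, define $\theta_p(M)\in(0,\frac12]$ by
\begin{equation}\label{theta}
\theta_p(M)\big(1-\theta_p(M)\big)=r_p/M.
\end{equation}
Set $\theta_p(M)=\infty$ if $M<4r_p$, and $\theta_p(M)=0$ if $p<s$. The \emph{cost} of a list at \emph{time} $M$ is
$$|\la|_M=\sum_i\theta_{p_i}(M).$$
Where it is finite, $\theta_p(M)$ is continuous and strictly decreasing in $M$, and strictly increasing in $p\geq s$. It tends to zero as $M\to\infty$.

\begin{lemma}\label{ratio}
If $s\leq p<q$, then $\theta_p(M)/\theta_q(M)$ is strictly increasing for $M\geq4r_q$.
\end{lemma}

\begin{proof}
By (\ref{theta}), the ratio equals $(r_p/r_q)(1-\theta_q)/(1-\theta_p)$. The derivative of $\log(1-\theta_p)$ with respect to $\log M$ is $\theta_p/(1-2\theta_p)$, which increases with $\theta_p$.
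\end{proof}

For $q\geq s$ and $M>4r_q$ we consider two finite sets of nonempty lists with entries less than $q$:
$$\Sigma_q=\{A:\ |A|_{4r_q}\leq\tfrac12\},\qquad
\Sigma_q(M)=\{A:\ |A|_M<\theta_q(M)\}.$$
Here and below, lists that differ by relabelling are identified. Lemma \ref{ratio} shows that $\Sigma_q(M)\subset\Sigma_q$, and that $\Sigma_q(M)$ shrinks as $M$ increases.

\begin{lemma}\label{vanish}
Let $\la=(p_i)_{i\in I}$ have length at least three, and let $M>0$. Suppose that
$$p_i=2+M\vartheta_i(1-\vartheta_i),\qquad \vartheta_i\in(0,1),\qquad \sum_i\vartheta_i=1.$$
For each cut put $x_A=\sum_{i\in A}\vartheta_i$ and $y_A=2+Mx_A(1-x_A)$, and choose an integer $H_A$ with $y_A\leq H_A\leq y_A+1$. Then every compatible family $(g^A_p)_{p<H_A}$ is of the form $(\Pi^A_pf)$ with $f\in\cO(\la)$.
\end{lemma}

\begin{proof}
There are no cuts if $|I|=3$, so let $|I|\geq4$. Put $D=\sum D_A$ and $E=\sum H_AD_A$, where each cut is counted once. The canonical class of $\Mb_{0,I}$ is $K=\sum\psi_i-2D$, and $\kappa=\sum\psi_i-D$ is ample \cite{KT}.

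We also have the standard relation $\psi_i+\psi_j=\sum D_A$, where the sum is over the cuts separating $i$ from $j$. Multiplying by $M\vartheta_i\vartheta_j$ and summing over $i<j$ gives
$$\sum_i(p_i-2)\psi_i\equiv\sum_A(y_A-2)D_A.$$
Therefore
$$\cL-E\equiv K+\kappa+\sum_Ab_AD_A,\qquad b_A=1+y_A-H_A\in[0,1].$$
For small $\epsilon>0$ the class $\kappa+\epsilon\sum b_AD_A$ is still ample. The divisor $(1-\epsilon)\sum b_AD_A$ has simple normal crossing support and coefficients in $[0,1)$. The Kawamata--Viehweg theorem \cite[Section 9.1.C]{L} now gives $H^1(\cL(-E))=0$.

Thus the section on $E$ given by Proposition \ref{channels}(3) extends to a section $f$ on $\Mb_{0,I}$. Since every $H_A$ is at least $2$, we have $f\in\cO(\la)$. By Proposition \ref{channels}(1), $f$ has the required channels.
\end{proof}

\section{Adding one amplitude}

This section contains the inductive step of the construction.

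Suppose that for certain $p\geq s$ we have a free $R$-module $P_p$ of finite rank with an invertible symmetric form $(\cdot,\cdot)$. It will be the space of primaries of weight $p$, and we identify it with its dual. Put $P_\la=\bigotimes_iP_{p_i}$. An \emph{amplitude} on $\la$ is a linear map $F_\la:P_\la\to\cO(\la)$ that commutes with permutations of equal entries. We always take $F_\emptyset=1$ and $F_{(p,p)}(e,e')=(e,e')u_p$.

For a cut $(A,B)$ and an integer $p\geq0$, the \emph{factorization identity} is
\begin{equation}\label{fact}
\Pi^A_pF_{(A,B)}=F_{(A,p)}\circ F_{(p,B)}.
\end{equation}
For $p\geq s$ the right side means $\sum_eF_{(A,p)}(\cdot,e)\otimes F_{(p,B)}(e^*,\cdot)$, summed over a pair of dual bases of $P_p$. For $p=0$ it means $F_A\otimes F_B$, and for $0<p<s$ it means zero. We call $(A,B)$ the \emph{top} of the identity and $(A,p)$, $(p,B)$ its \emph{factors}. For $0<p<s$ there are no factors. If $A$ or $B$ has length one, (\ref{fact}) holds automatically.

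A \emph{system} on a set $\Lambda$ of lists is a family of amplitudes that satisfies every identity (\ref{fact}) whose top and factors lie in $\Lambda$.

We also need \emph{rooted} lists $(A,*)$. The root $*$ is an additional entry of weight $q$, with $P_*=R$, which is never permuted with the other entries. Suppose that a system is given on a set containing all lists with entries less than $q$ and cost less than $1$ at time $4r_q$. Let $\Sigma\subset\Sigma_q$. A \emph{rooted system} on $\Sigma$ is a family of amplitudes on the lists $(A,*)$, $A\in\Sigma$, that satisfies
\begin{equation}\label{rooted}
\Pi^{A_1}_pF_{(A_1,A_2,*)}=F_{(A_1,p)}\circ F_{(p,A_2,*)}
\end{equation}
whenever all rooted lists that occur come from $\Sigma$. The ordinary list $(A_1,p)$ then has cost less than $1$ at time $4r_q$, so its amplitude is given. The equations (\ref{rooted}) are linear in the rooted amplitudes. Hence the rooted systems form a free $R$-module $\cR_q(\Sigma)$ of finite rank.

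Once $P_q$ is defined and the system includes the lists $(A,q)$ with $A\in\Sigma_q(M)$, we have a map
$$\rho_q^M:P_q\to\cR_q(\Sigma_q(M)),\qquad e\mapsto\big(F_{(A,q)}(\cdot,e)\big)_A.$$

For the rest of this section we fix $M$ and omit it from the notation for costs. Let $\la$ be a list of one of the following two kinds.

\medskip
(i) $\la$ is an ordinary list of cost $1$, all of whose entries have cost less than $\frac12$. Another such list, of arbitrary cost, is called \emph{earlier} if its cost is less than $1$, or if its cost is $1$ and it is shorter than $\la$.

(ii) $\la=(A,*)$, where the root has weight $q$ with $4r_q\leq M$, the entries of $A$ are less than $q$, and $|A|=\theta_q$. We give the root the cost $1-\theta_q$, so that $\la$ has cost $1$. A rooted list with non-root entries less than $q$ is \emph{earlier} if its cost is less than $1$, or if its cost is $1$ and it is shorter than $\la$. An ordinary list with entries less than $q$ is \emph{earlier} if its cost is less than $2\theta_q$.

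\medskip
In both cases $\la$ has length at least three.

\begin{lemma}\label{step}
Suppose that amplitudes are given on all earlier lists, and that they satisfy every identity whose top and factors are earlier. Suppose also that $\rho^M_p$ is surjective for every non-root entry $p$ of $\la$. Then there is an amplitude $F_\la$ that satisfies the following identities.

{\rm (C)} Those with top $\la=(X,Y)$ and channel $p$, where $\theta_p\leq\min(|X|,|Y|)$ and $\theta_p<\frac12$.

{\rm (E)} Those with top $(A,B)$ and factors $(A,p)$ and $\la=(p,B)$, where $p$ is a non-root entry of $\la$ and $A\in\Sigma_p(M)$.
\end{lemma}

\begin{proof}
We first record that the lists used below are earlier.
\begin{itemize}
\item Both factors in (C) are shorter than $\la$ and have cost at most $1$. In case (ii), the factor without the root has cost at most twice that of the side without the root, hence less than $2\theta_q$. So both factors are earlier.
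\item If $\la=(X,Y,Z)$, and $p$, $p'$ are channels allowed in (C) at $X$ and $Z$, then the same estimates show that $(p,Y,p')$ is earlier.
\item Replacing a non-root entry $p$ of $\la$, or of an earlier list, by a member of $\Sigma_p(M)$ lowers the cost and gives an earlier list.
\item If $p$ is a non-root entry of $\la$, then every ordinary list with entries at most $p$ and cost less than $2\theta_p$ is earlier.
\end{itemize}

\emph{The conditions} (C). Consider a cut, and let $x\leq\frac12$ be the cost of its cheaper side. Put $y=2+Mx(1-x)$. That side contains a non-root entry of cost at most $x$, so $y\geq s$. By (\ref{theta}), the channels in (C) are those with $p\leq y$, except that $p=y$ is left out when $x=\frac12$. So they are the channels $p<H$, for an integer $H$ with $y\leq H\leq y+1$.

Each entry of $\la$, including the root, has weight $2+M\vartheta(1-\vartheta)$, where $\vartheta$ is its cost. Hence Lemma \ref{vanish} applies. It gives a surjection
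$$\pi_0:\cO(\la)\to J$$
onto the module $J$ of compatible families. This module is free, being a submodule of a free module of finite rank.

For a cut $\la=(X,Y)$ let $g^X_p=F_{(X,p)}\circ F_{(p,Y)}$. For $\la=(X,Y,Z)$, the identities among earlier lists give
$$\Pi^Z_{p'}g^X_p=F_{(X,p)}\circ F_{(p,Y,p')}\circ F_{(p',Z)}=\Pi^X_pg^Z_{p'}.$$
Thus the $g^X_p$ define an element $\xi_0\in J\otimes P_\la^*$, and (C) says that $\pi_0F_\la=\xi_0$.

\emph{The conditions} (E). Let $i$ be a non-root index of weight $p$, and write $\la=(p,B)$. For $A\in\Sigma_p(M)$ put
$$\xi_i(A)=\Pi^A_pF_{(A,B)}.$$
This is zero if $A$ has length one. Suppose that $A=(A_1,A_2)$ and that $(p_1,A_2)\in\Sigma_p(M)$. Proposition \ref{channels}(2) and the identity with top $(A,B)$ at the cut $A_1$ give
$$\Pi^{A_1}_{p_1}\xi_i(A)=F_{(A_1,p_1)}\circ\xi_i(p_1,A_2).$$
For $0<p_1<s$ the left side vanishes for the same reason. These are the equations (\ref{rooted}). So
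$$\xi_i\in\cR_p(\Sigma_p(M))\otimes\cO(\la)\otimes P_B^*.$$
Let $\pi_i$ denote $\rho_p^M$ acting on the $i$-th tensor factor of $P_\la^*$. Then (E) says that $\pi_iF_\la=\xi_i$.

\emph{Consistency.} We check that $\pi_j\xi_i=\pi_i\xi_j$ for distinct $i,j$, where the index $0$ is allowed.

First let $i,j$ be non-root indices of weights $p,p'$, and write $\la=(p,C,p')$. Let $A\in\Sigma_p(M)$ and $A'\in\Sigma_{p'}(M)$. By the identities with top $(A,C,A')$, the $(A,A')$-components of $\pi_j\xi_i$ and $\pi_i\xi_j$ both equal
$$\Pi^A_p\Pi^{A'}_{p'}F_{(A,C,A')}.$$

Next consider a cut $\la=(X,Y)$ with $i\in X$, and write $X=(p,X_0)$. Let $p'$ be a channel allowed in (C) at this cut, and let $A\in\Sigma_p(M)$. Then
\begin{align*}
\Pi^Y_{p'}\xi_i(A)&=\Pi^A_p\Pi^Y_{p'}F_{(A,X_0,Y)}
=\Pi^A_p\big(F_{(A,X_0,p')}\circ F_{(p',Y)}\big)\\
&=F_{(A,p)}\circ F_{(p,X_0,p')}\circ F_{(p',Y)}=F_{(A,p)}\circ g^X_{p'}.
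\end{align*}
All tops and factors used here are earlier. This proves $\pi_0\xi_i=\pi_i\xi_0$.

\emph{Solution.} The maps $\pi_0$ and $\pi_i$ act on different tensor factors of $\cO(\la)\otimes P^*_\la$. Each is a surjection onto a free module, so each of these factors splits as the target plus the kernel. Expand the tensor product accordingly.

The equation $\pi_iF_\la=\xi_i$ prescribes the components in which the $i$-th factor is the target. By the consistency just proved, two equations agree on any component that both prescribe. We set the remaining component equal to zero and obtain a solution. The equations are invariant under permutations of equal non-root entries, so averaging gives an amplitude.
\end{proof}

\section{A system on all lists}

We now apply Lemma \ref{step} repeatedly, and define the spaces $P_q$ as they are needed. Put
$$\Lambda(M)=\{\la:\ |\la|_M\leq1\}.$$
These sets are finite and increase with $M$, and every list lies in one of them. They change only at a discrete set of times, which includes the numbers $4r_q$. Let $\Lambda^-(M)$ consist of the lists in $\Lambda(M)$ all of whose entries have cost less than $\frac12$.

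\begin{theorem}\label{system}
There are free modules $P_q$ for $q\geq s$, with invertible symmetric forms, and a system on the set of all lists. Moreover, $P_s=R$ with its standard form, and
$$P_q=\cR_q(\Sigma_q)\oplus\cR_q(\Sigma_q)^*\qquad(q>s).$$
\end{theorem}

\begin{proof}
We use induction on the times at which $\Lambda(M)$ changes. The inductive statement at time $M$ is the following. The modules $P_p$ are defined whenever $4r_p\leq M$, there is a system on $\Lambda(M)$, and for each such $p$ the map $\rho_p^{M'}$ is surjective for all $M'>4r_p$. For $M<4r_s$ there is nothing to prove.

\emph{Extension to $\Lambda^-(M)$.} The lists treated before time $M$ are the members of $\Lambda^-(M)$ of cost less than $1$. We treat those of cost $1$ in order of increasing length, using case (i) of Lemma \ref{step}. We must check that (C) and (E) include all identities that involve the new list $\la$ and otherwise only treated lists.

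Suppose that $\la$ is the top. Both factors have cost at most $1$, so the channel is allowed in (C).

Suppose that $\la=(p,B)$ is a factor and that the top $(A,B)$ has been treated. The top is longer than $\la$, so its cost is less than $1$. Hence $|A|_M<\theta_p(M)$. In particular $p\geq s$, and the identity belongs to (E).

If $M$ is not of the form $4r_q$, then $\Lambda^-(M)=\Lambda(M)$ and the step is complete. So assume that $M=4r_q$. The remaining lists of length at least three are the lists $(A,q)$ with $A\in\Sigma_q$.

\emph{Definition of $P_q$.} If $q=s$, then $\Sigma_q$ is empty and we take $P_s=R$. Let $q>s$, and put $S=\cR_q(\Sigma_q)$.

For $A,B\in\Sigma_q$ the list $(A,B)$ lies in $\Lambda^-(M)$. Set
$$\beta(A,B)=\Pi^A_qF_{(A,B)}.$$
Suppose that $A=(A_1,A_2)$ and $(p,A_2)\in\Sigma_q$. Then $(A_1,p)$ and $(p,A_2,B)$ lie in $\Lambda^-(M)$. By Proposition \ref{channels}(2) and (\ref{fact}), $\beta$ satisfies (\ref{rooted}) in the variable $A$, and likewise in $B$. So $\beta$ is a symmetric element of $S\otimes S$, which we also regard as a map $S^*\to S$.

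Give $P_q=S\oplus S^*$ the hyperbolic form, and define
$$f:P_q\to S,\qquad f(\sigma,\varphi)=\sigma+\tfrac12\beta(\varphi).$$
Put $F_{(A,q)}(\cdot,e)=f(e)_{(A,*)}$ for $A\in\Sigma_q$. The identities with top $(A,q)$ and factors in $\Lambda(M)$ hold because $f(e)$ is a rooted system. The other new identities have top $(A,B)$ with $A,B\in\Sigma_q$ and channel $q$. They hold because
$$\sum_ef(e)\otimes f(e^*)=\beta.$$
We thus have a system on $\Lambda(M)$.

\emph{Surjectivity of $\rho_q^{M'}$.} The map $f$ is onto. It therefore suffices to extend a given rooted system on $\Sigma_q(M')$ to $\Sigma_q$.

Let $A\in\Sigma_q\setminus\Sigma_q(M')$. By Lemma \ref{ratio}, there is a unique $t(A)\in[4r_q,M']$ such that
$$|A|_{t(A)}=\theta_q(t(A)).$$
We treat these lists in order of \emph{decreasing} $t(A)$, and in order of increasing length when $t(A)$ is the same. To treat $A$, we apply case (ii) of Lemma \ref{step} at time $t(A)$.

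The hypotheses of that lemma hold. By Lemma \ref{ratio}, the earlier rooted lists come from $\Sigma_q(M')$ or have already been treated. The same lemma shows that the earlier ordinary lists lie in $\Lambda^-(4r_q)$. The maps $\rho_p^{t(A)}$ with $p<q$ are surjective by induction.

Finally, every rooted list treated so far has cost at most $1$ at time $t(A)$, and its cost is less than $1$ if it is longer than $(A,*)$. As in the first part of the proof, it follows that (C) and (E) contain all new instances of (\ref{rooted}). This completes the induction.
\end{proof}

\section{The vertex operator algebra and its growth}

We turn the system of Theorem \ref{system} into a vertex operator algebra and then count its states.

\begin{proposition}\label{voa}
The Virasoro module
$$V=M(0)\oplus\bigoplus_{p\geq s}P_p\otimes M(p)$$
is a generic simple vertex operator algebra.
\end{proposition}

\begin{proof}
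Equip $V$ with the invertible contravariant form that restricts to $(-1)^p(\cdot,\cdot)$ on $P_p$ and gives ${\bf 1}$ norm one. For $e\in P_p$ there is a unique field $Y(e,z)$ on $V$ such that
\begin{equation}\label{primary}
[L(m),Y(e,z)]=\big(z^{m+1}\partial_z+(m+1)pz^m\big)Y(e,z),
\end{equation}
and whose matrix coefficient between primary vectors $e',e''$ is the amplitude of $(e',e,e'')$ with $e'$ at $\infty$ and $e''$ at $0$. A vacuum vector is omitted from this list. Indeed, (\ref{primary}) determines the matrix coefficients between Verma modules. They descend to $M(0)$ because a two-point amplitude vanishes unless its weights are equal. We have $Y(e,z){\bf 1}=e^{zL(-1)}e$.

Let $e_1\in P_{p_1}$ and $e_2\in P_{p_2}$. The matrix coefficient of $Y(e_1,z_1)Y(e_2,z_2)$ between primaries $e',e''$ is a sum of Virasoro blocks, weighted by products of three-point amplitudes. By (\ref{fact}) and Proposition \ref{channels}(1), it is the expansion of the amplitude of $(e',e_1,e_2,e'')$. This rational function is symmetric in the two middle insertions, and it has a pole of order at most $p_1+p_2$ at $z_1=z_2$. Therefore
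$$N(z_1,z_2)=(z_1-z_2)^{p_1+p_2}[Y(e_1,z_1),Y(e_2,z_2)]$$
has zero matrix coefficients between primaries.

By (\ref{primary}), $[L(m),N]$ is obtained from $N$ by applying a differential operator with Laurent polynomial coefficients. Hence $N=0$. The fields $Y(e,z)$ and the Virasoro field are thus mutually local and translation covariant, and they generate $V$ from ${\bf 1}$. The existence theorem \cite[Theorem 4.5]{K} makes $V$ a vertex operator algebra. All its mode coefficients lie in $R$.

Now specialize $c\notin(-\infty,1]$. The Virasoro modules in $V$ are irreducible, so a nonzero ideal contains ${\bf 1}$ or a nonzero $e\in P_p$. In the second case choose $e'\in P_p$ with $(e',e)\neq0$. Then $e'_{2p-1}e$ is a nonzero multiple of ${\bf 1}$. So the specialization is simple.
\end{proof}

The growth estimate rests on an elementary inequality.

\begin{lemma}\label{ineq}
Let $1>u_1\geq\dots\geq u_n>0$ with $\sum u_i\leq1$, and put $w_i=u_i(2-u_i)$. Then
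$$\sum_iw_i^{5/2}\leq1-\frac{1-w_1}{40}.$$
\end{lemma}

\begin{proof}
Put $g(u)=(u(2-u))^{5/2}$. The function $g(u)/u$ increases on $(0,\frac34]$. If $u_1\leq\frac12$, the sum is therefore at most $2g(\frac12)=2(\frac34)^{5/2}<\frac{39}{40}$.

Otherwise put $v=1-u_1<\frac12$. Then $1-w_1=v^2$ and $\sum_{i\geq2}g(u_i)\leq g(v)$. Write
$$1-g(u_1)-g(v)=v^2\big(h(v)-k(v)\big),$$
where
$$h(v)=\frac{1-(1-v^2)^{5/2}}{v^2},\qquad k(v)=v^{1/2}(2-v)^{5/2}.$$
The function $h$ is decreasing. The function $k$ increases up to $v=\frac13$ and then decreases. For $v\leq0.45$ we have
$$h(v)\geq h(0.45)>2.13,\qquad k(v)\leq k(\tfrac13)<2.08.$$
For $0.45\leq v\leq\frac12$ we have
$$h(v)\geq h(\tfrac12)>2.05,\qquad k(v)\leq k(0.45)<2.01.$$
In both cases $h-k>\frac1{40}$.
\end{proof}

\begin{lemma}\label{rank}
The rank $d_q$ of $P_q$ is at most $\exp(640\,r_q^{5/2})$.
\end{lemma}

\begin{proof}
We use induction on $q$, starting from $d_s=1$. Let $q>s$ and put $r=r_q$. Lists of length one contribute nothing to $\cR_q(\Sigma_q)$, so consider $A=(p_1,\dots,p_n)\in\Sigma_q$ with $n\geq2$.

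Put $u_i=2\theta_{p_i}(4r)$. Then $\sum u_i\leq1$, and (\ref{theta}) gives $r_{p_i}/r=u_i(2-u_i)$. It follows that
$$\sum_i r_{p_i}\leq2r,\qquad n\leq2r,\qquad\sum_i p_i\leq6r.$$
In particular there are at most $2\cdot4^r$ such lists. Since every $r_{p_i}$ is at most $r-1$, Lemma \ref{ineq} gives
\begin{equation}\label{gain}
\sum_ir_{p_i}^{5/2}\leq r^{5/2}-\tfrac1{40}r^{3/2}.
\end{equation}

An element of $\cO(A,q)$ is determined by placing the last point at infinity. Multiplying the result by $\prod_{i<j}(z_i-z_j)^{p_i+p_j}$ gives a polynomial in $n$ variables of degree
$$q+(n-2)\sum_i p_i\leq15r^2.$$
So $\cO(A,q)$ has rank at most $(16r^2)^{2r}$. By Theorem \ref{system},
$$d_q\leq4\cdot4^r(16r^2)^{2r}\max_A\prod_id_{p_i}
\leq\exp(16\,r^{3/2})\max_A\prod_id_{p_i}.$$
The inductive hypothesis and (\ref{gain}) bound the right side by $\exp(640\,r^{5/2})$.
\end{proof}

Combining these results gives the main theorem.

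\begin{theorem}
For every integer $s\geq3$ there is a generic simple vertex operator algebra $V$ such that
$$V_n=M(0)_n\quad(n<s),\qquad V_s=M(0)_s\oplus RW,$$
where $W$ is a primary vector of norm one. For every $c\notin(-\infty,1]$ and every $n\geq0$, its specialization satisfies
$$\dim V_n\leq2^n\exp(640\,n^{5/2}).$$
\end{theorem}

\begin{proof}
Take $V$ from Proposition \ref{voa}, and let $W$ be a suitably normalized generator of $P_s$. The description of $V_n$ for $n\leq s$ is immediate. The dimension of $M(p)$ in weight $n$ is at most the number of partitions of $n-p$. The sum of these numbers over $0\leq p\leq n$ is at most $2^n$. The bound now follows from Lemma \ref{rank}.
\end{proof}

\end{document}
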